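\documentclass[notitlepage, 11pt]{article}

\usepackage{amsmath, amssymb, latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\noi}{\noindent}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ir}{\mathbb{I}}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\oo}{\overline}
\newcommand{\iy}{\infty}
\newcommand{\skp}{\vspace{\baselineskip}}

\numberwithin{equation}{section}

\title{A short proof of the fluid limits of G/G/1+G queues under the
non-preemptive earliest-deadline-first discipline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
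We consider a single server that always admits the waiting customer with the earliest deadline,
while customers whose deadlines expire in the queue renege.
Atar, Biswas and Kaspi found the fluid limits of the queue length, the reneging count,
the measure of lead times and the frontier in this model.
We give a short, self-contained proof of their theorems.
It rests on one counting inequality and on the fact that the fluid net input of customers
with deadlines below a given level is a concave function of time.
The argument is pathwise, treats subcritical, critical and supercritical loads together,
and needs neither tightness nor a uniqueness theorem for fluid equations.

\skp

\noi{\bf AMS subject classifications:}\, 60K25, 60G57, 68M20

\skp

\noi{\bf Keywords:}\, G/G/1+G, earliest deadline first, reneging, fluid limits,
measure-valued processes, concavity
\end{abstract}

\section{Introduction}

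When customers declare how long they are willing to wait, a natural scheduling rule is to
serve the most urgent one first. This is the earliest-deadline-first (EDF) discipline,
studied in real-time computing at least since Liu and Layland \cite{LL}.
This article concerns the non-preemptive version with one server, in which a customer is lost
if its service has not begun by its deadline. When arrivals and services are fast,
the queue length and the number of lost customers are close to deterministic functions of time.
These functions are known explicitly, and our purpose is to derive them by a short argument.

Scaling limits for EDF queues begin with Doytchinov, Lehoczky and Shreve \cite{DLS},
who obtained a diffusion limit for the measure of lead times and introduced the
{\it frontier}, the level up to which the server has reached into the queue.
Kruk, Lehoczky, Ramanan and Shreve \cite{KLRS} added reneging.
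At the fluid scale, Decreusefond and Moyal \cite{DM} treated Poisson arrivals and exponential
services. Atar, Biswas and Kaspi \cite{ABK} then treated the G/G/1+G queue.
They showed that the limiting queue length is a linear function reflected below a time-varying
barrier, and they identified the limits of the frontier and of the measure of lead times.
Their proof is organized around the frontier. It bounds the frontier from above,
shows that few customers wait below it, shows that few renege while it is away from zero,
and shows that the queue does not empty. A Skorohod map is then applied,
and the subcritical case is handled separately.

A second approach is due to Atar, Biswas, Kaspi and Ramanan \cite{ABKR}.
They construct a Skorohod map on measure-valued paths, use it to write fluid equations,
prove uniqueness through a minimality property of the reneging, and prove convergence to the
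solution. This covers time-varying rates, which we do not consider, and already dispenses
with the strict monotonicity of the lead time distribution assumed in \cite{ABK}.
The method has been extended to many servers \cite{ABKmany} and to networks \cite{AS}.
To obtain the theorems of \cite{ABK} in this way, one develops the general theory,
solves the fluid equations, and then still has to treat the frontier.

In the present article we prove all three theorems of \cite{ABK}, under weaker hypotheses,
by comparing the queue directly with the explicit limit.
Let $\Psi(t,y)$ be the fluid mass that has arrived by time $t$ with deadline at most $y$,
minus the service capacity up to time $t$. The limiting reneging process is
$\eta(t)=\max_{r\le t}\Psi(r,r)$. The key observation is that $\Psi(\cdot,y)$ is concave,
because a later arrival is less likely to have its deadline below $y$. It follows that
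\[
\Psi(s,y)\ge\eta(s)\wedge\Psi(t,y),\qquad s\le t\le y.
\]
Now take a maximal time interval during which someone with deadline at most $y$ is waiting,
and count the customers who pass through the queue in it.
By the inequality above, the excess of the true reneging over $\eta$ is essentially no larger
at the end of the interval than at its beginning.
A one-step recursion then shows that the excess vanishes, and the same count gives the
limit of the whole measure of lead times. The frontier plays no part in this,
and its limit is read off at the end.

Several ingredients are borrowed. Looking back to the last moment at which no urgent customer
was waiting is a standard device for EDF; versions of it appear in \cite{LL},
\cite[Proposition 3.6]{DLS} and \cite[Lemma 4]{ABK}.
Treating the customers below each deadline level as a queue of their own is the point of view of
\cite{ABKR}. Cutting time into short steps, so that few customers both arrive and expire within
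one step, is taken from \cite[Lemma 5]{ABK}, and our lower bound on the frontier uses an
observation from the proof of \cite[Lemma 6]{ABK}.
What we add is the concavity inequality and the error recursion that it yields.
No result of these papers is used. From probability we need only the law of large numbers for
renewal processes, Chebyshev's inequality and elementary facts on weak convergence.

\skp

\noi{\bf Notation:}
We write $\R_+=[0,\iy)$, $x\wedge y=\min(x,y)$, $x\vee y=\max(x,y)$, $x^+=x\vee0$ and
$\|g\|_T=\sup_{t\le T}|g(t)|$. The indicator of $B$ is $\Ir_B$, and $B+t=\{x+t:x\in B\}$.
The space $\calM$ of finite Borel measures on $\R_+$ carries the Prohorov metric $\rho$,
which induces weak convergence. A bar over a process indexed by $N$ means division by $N$,
as in $\bar R^N=R^N/N$. Convergence in distribution, for processes in the $J_1$ topology,
is denoted by $\Ra$. All our limits are deterministic and continuous, so we prove it in the
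equivalent form of convergence in probability, uniformly on bounded time intervals.

Section 2 describes the model and states the results, and Section 3 proves them.

\section{The queueing model and main results}

The model is that of \cite{ABK}. In the $N$-th system, customers arrive according to
$E^N(t)=E^0(\la^Nt)$, and the server completes $S^N(w)=S^0(\mu^Nw)$ jobs in its first $w$
units of busy time. Here $E^0$ and $S^0$ are renewal processes, started at zero,
whose intervals have mean $1$.
The $i$-th arrival, at time $a^N_i$, has {\it deadline} $a^N_i+u^N_i$.
The variables $u^N_i$ are positive, i.i.d.\ with law $\nu^N$, and independent of $E^N$.
At time $0$ there may be a customer in service and finitely many waiting customers
with positive deadlines. We assign the waiting ones arrival time $0$.
The {\it lead time} at time $t$ of a customer with deadline $d$ is $d-t$.

A customer waits until it is admitted to service or until its deadline, at which time it reneges.
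Service is never interrupted. Whenever the server is free and the queue is not empty,
it admits a waiting customer with the earliest deadline.
All processes are right-continuous, and arrivals and renegings are registered before any
admission that falls at the same instant. Thus the discipline has the following property.
\begin{itemize}
\item[(P)] If a customer with deadline $d$ is waiting at time $t$, then the server is busy at
time $t$, and any customer admitted at time $t$ has deadline at most $d$.
\end{itemize}

Let $Q^N(t)$ be the number of customers waiting at time $t$, and let $\calQ^N_t(B)$ be the number
of these whose lead time is in $B$. Let $R^N(t)$ be the number who have reneged by time $t$,
so that $R^N(0)=0$. When $Q^N(t)>0$, let $Z^N(t)$ be the smallest lead time in the queue.
The {\it frontier} $F^N$ is defined by
\begin{equation}\label{front}
t+F^N(t)=\max\Big(\{0\}\cup\{s+Z^N(s):\ s\le t,\ Q^N(s)>0\}\Big).
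\end{equation}
In words, $t+F^N(t)$ is the latest deadline seen so far at the head of the queue.

\begin{assumption}\label{as1}
As $N\to\iy$,
\begin{itemize}
\item[(i)] $\la^N/N\to\la>0$ and $\mu^N/N\to\mu>0$;
\item[(ii)] $\nu^N$ converges weakly to a probability measure $\nu$ whose distribution function
$G$ satisfies $G(0)=0$;
\item[(iii)] $\bar\calQ^N_0\Ra\calQ_0$, where $\calQ_0\in\calM$ is deterministic and has no atoms.
\end{itemize}
\end{assumption}

Put $G_0(x)=\calQ_0[0,x]$, $Q(0)=\calQ_0(\R_+)$, $\oo G_0=Q(0)-G_0$ and $\oo G=1-G$.
The fluid mass that would be waiting at time $t$ with lead time above $x$,
if nobody were served, is
\begin{equation}\label{H}
H(x,t)=\oo G_0(x+t)+\la\int_0^t\oo G(x+t-s)\,ds.
\end{equation}
This function is jointly continuous, and it is non-increasing in $x$ with limit $H(\iy,t)=0$.
Let
\begin{equation}\label{SP}
\psi(t)=Q(0)+(\la-\mu)t,\qquad
\eta(t)=\sup_{s\le t}\big(\psi(s)-H(0,s)\big)^+,\qquad
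\phi=\psi-\eta.
\end{equation}
The pair $(\phi,\eta)$ is the solution of the Skorohod problem of \cite{ABK},
but we use only these formulas. Since $\phi(t)\le H(0,t)$, the relation
\begin{equation}\label{Q}
\calQ_t[0,x]=\big(\phi(t)-H(x,t)\big)^+,\qquad x\ge0,
\end{equation}
defines a measure $\calQ_t\in\calM$ with no atoms and with total mass $\phi^+(t)$.
At $t=0$ it is the given measure $\calQ_0$.

\begin{theorem}\label{th1}
Under Assumption \ref{as1},
$(\bar Q^N,\bar R^N,\bar\calQ^N)\Ra(\phi^+,\eta,\calQ)$ as $N\to\iy$.
\end{theorem}

For the frontier we need a further condition. Define
\begin{gather*}
y_{\max}=\inf\{x:G(x)=1\},\qquad y^*=\sup\{x<y_{\max}:\la G(x)<\mu\},\\
y_0=\inf\{x:G_0(x)>0\}.
\end{gather*}

\begin{assumption}\label{as2}
$G$ is strictly increasing on $(0,y_{\max})$, $Q(0)>0$, $y_0\le y^*$, and $F^N(0)\Ra y_0$.
\end{assumption}

Let $\chi(q,t)=\inf\{x\ge0:H(x,t)\le q\}$, and set
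\begin{equation}\label{F}
F(0)=y_0,\qquad F(t)=\chi(\phi(t),t),\quad t>0.
\end{equation}

\begin{theorem}\label{th2}
Suppose that $\la\ge\mu$ and that Assumptions \ref{as1} and \ref{as2} hold. Then $\phi>0$, and
\begin{itemize}
\item[(a)] $F$ is continuous on $\R_+$ and $F^N\Ra F$ as $N\to\iy$;
\item[(b)] for Borel sets $B\subset\R_+$, with $B_t=B\cap[F(t),\iy)$,
the limit of $\bar\calQ^N$ is given by
\[
\calQ_t(B)=\calQ_0(B_t+t)+\la\int_0^t\nu(B_t+t-s)\,ds.
\]
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain the three theorems of \cite{ABK}.
Our two assumptions follow from Assumptions 1 and 3 there, in which $y_0$ is the point $F(0)$.
For $\la\ge\mu$ we have $\phi^+=\phi$, which gives \cite[Theorem 1]{ABK}.
For $\la<\mu$ the function $\phi$ is strictly decreasing, so $\phi^+$ is $\phi$ stopped at its
first zero, which gives \cite[Theorem 3]{ABK}.
Finally, $F(t)=\chi(\phi(t),t)$ for all $t>0$, and also for $t=0$ when $y_0=0$.
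This gives \cite[Theorem 2]{ABK}, both in its form on $\R_+$ and in its form away from time zero.
We do not need the continuity of $G$ at $y^*$, the strict monotonicity of $G_0$, or the condition
on the upper end of the support of $\calQ_0$, which are assumed there.
\end{remark}

\begin{example}
Theorem \ref{th1} allows an empty initial queue and a constant initial lead time $d>0$.
In this case $H(0,t)=\la(t\wedge d)$, and for $\la>\mu$ the limits are
\[
\phi(t)=\big((\la-\mu)t\big)\wedge\la d,\qquad \eta(t)=\big((\la-\mu)t-\la d\big)^+.
\]
\end{example}

\section{Proofs}

We first prove four lemmas under Assumption \ref{as1}. Only the first involves probability.
The two theorems are deduced in Sections \ref{sec31} and \ref{sec32}.

Fix $T>0$. It is convenient to work with deadlines, which do not move, in place of lead times.
For $t\ge0$ and $y\in[0,\iy]$ let
\begin{align*}
A^N(t,y)&=N^{-1}\#\{\text{customers with arrival time}\le t\text{ and deadline}\le y\},\\
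\xi^N(t,y)&=N^{-1}\#\{\text{customers waiting at time }t\text{ with deadline}\le y\},\\
K^N(t)&=N^{-1}\#\{\text{customers admitted to service in }[0,t]\}.
\end{align*}
The initial queue is included in $A^N$, and the customer initially in service is not counted
anywhere. We set $A^N(0-,y)=K^N(0-)=0$. Let $W^N(t)$ be the busy time of the server in $[0,t]$.
The fluid input and net input at level $y$ are
\[
A(t,y)=G_0(y)+\la\int_0^tG(y-r)\,dr,\qquad \Psi(t,y)=A(t,y)-\mu t,
\]
where $G=0$ on $(-\iy,0)$, $G(\iy)=1$ and $G_0(\iy)=Q(0)$.
By \eqref{H}, $\Psi(t,t+x)=\psi(t)-H(x,t)$. Since $\Psi(0,0)=0$, it follows from \eqref{SP} that
\begin{equation}\label{dict}
\eta(t)=\max_{r\le t}\Psi(r,r),\qquad
\Psi(t,t+x)-\eta(t)=\phi(t)-H(x,t),\quad x\in[0,\iy].
\end{equation}
All the randomness enters through
\[
\eps_N=\sup_{t\le T,\ y\in[0,\iy]}|A^N(t,y)-A(t,y)|+\|K^N-\mu W^N\|_T.
\]

\begin{lemma}\label{lem1}
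$\eps_N\to0$ in probability.
\end{lemma}

\noi{\bf Proof:}
By the law of large numbers for renewal processes, $\bar E^N(t)\to\la t$ and
$\bar S^N(t)\to\mu t$ uniformly on $[0,T]$, almost surely.
The number of admissions by time $t$ differs from the number of completions, $S^N(W^N(t))$,
by at most one, and $W^N(t)\le t$. Hence the second term of $\eps_N$ tends to zero.

The functions $A^N$ and $A$ are non-decreasing in each variable, and $A$ is continuous on the
compact set $[0,T]\times[0,\iy]$. By comparison with the points of a finite grid,
it suffices to show that $A^N(t,y)\to A(t,y)$ in probability for fixed $(t,y)$.
The contribution of the initial queue tends to $G_0(y)$ by Assumption \ref{as1}(iii).
Given $E^N$, the contribution of the later arrivals is $N^{-1}$ times a sum of $E^N(t)$
independent indicators. Its conditional variance is at most $\bar E^N(t)/N\to0$.
Its conditional mean is
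\[
\int\bar E^N\big(t\wedge(y-u)^+\big)\,\nu^N(du)\ \longrightarrow\
\la\int\big(t\wedge(y-u)^+\big)\,\nu(du)=\la\int_0^tG(y-r)\,dr,
\]
because $u\mapsto t\wedge(y-u)^+$ is bounded and continuous.
Chebyshev's inequality completes the proof. \hfill $\Box$

\skp

The next lemma is the concavity inequality announced in the introduction.

\begin{lemma}\label{lem2}
If $0\le s\le t\le y\le\iy$, then $\Psi(s,y)\ge\eta(s)\wedge\Psi(t,y)$.
\end{lemma}

\noi{\bf Proof:}
Choose $r\le s$ with $\eta(s)=\Psi(r,r)$. As $\Psi$ is non-decreasing in its second variable,
$\Psi(r,y)\ge\eta(s)$. The function $\Psi(\cdot,y)$ is concave, being an integral of the
non-increasing function $\la G(y-\cdot)-\mu$. Since $r\le s\le t$, we obtain
$\Psi(s,y)\ge\Psi(r,y)\wedge\Psi(t,y)$. \hfill $\Box$

\skp

We now count customers. Let $e^N=\bar R^N-\eta$, and let $\sig^N(t,y)$ be the smallest
$s\in[0,t]$ such that $\xi^N(r,y)>0$ for all $r\in[s,t)$. It exists because $s=t$ qualifies
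and $\xi^N(\cdot,y)$ is a right-continuous step function.

\begin{lemma}\label{lem3}
For $t\le T$ and $t\le y\le\iy$,
\begin{align}
\xi^N(t,y)+e^N(t)&\ge\Psi(t,y)-\eta(t)-\eps_N,\label{low}\\
\xi^N(t,y)+e^N(t)&\le\big(\Psi(t,y)-\eta(t)\big)^++e^N(\sig^N(t,y))+2\eps_N.\label{up}
\end{align}
\end{lemma}

\noi{\bf Proof:}
By time $t$, a customer counted in $A^N(t,y)$ has been admitted, has reneged, or is still waiting.
Hence $\xi^N(t,y)+\bar R^N(t)\ge A^N(t,y)-K^N(t)\ge\Psi(t,y)-\eps_N$, which is \eqref{low}.

Let $s=\sig^N(t,y)$ and consider three disjoint groups of customers:
those admitted in $[s,t)$, those who renege in $(s,t]$, and those waiting at time $t$ with
deadline at most $y$. All have deadline at most $y$. For the first group this follows from (P),
and for the second from $t\le y$. None of them arrived at a time $a<s$, since such a customer
would have waited throughout $[a,s)$, contradicting the minimality of $s$. Therefore
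\[
K^N(t-)-K^N(s-)+\bar R^N(t)-\bar R^N(s)+\xi^N(t,y)\le A^N(t,y)-A^N(s-,y).
\]
By (P), $W^N(t)-W^N(s)=t-s$. So, by the definition of $\eps_N$ and the continuity of
$A$ and $W^N$,
\begin{align*}
\xi^N(t,y)+\bar R^N(t)-\bar R^N(s)
&\le\Psi(t,y)-\Psi(s,y)\Ir_{\{s>0\}}+2\eps_N\\
&\le\big(\Psi(t,y)-\eta(s)\big)^++2\eps_N.
\end{align*}
The last step is Lemma \ref{lem2} if $s>0$, and it follows from $\eta(0)=0$ if $s=0$.
Adding $\bar R^N(s)=e^N(s)+\eta(s)$ to both sides gives
\[
\xi^N(t,y)+\bar R^N(t)\le\big(\Psi(t,y)\vee\eta(s)\big)+e^N(s)+2\eps_N.
\]
Since $\eta(s)\le\eta(t)$, subtracting $\eta(t)$ yields \eqref{up}. \hfill $\Box$

\skp

Taking $y=t$ in Lemma \ref{lem3} produces a recursion for $e^N$, which we solve next.

\begin{lemma}\label{lem4}
For every $n\in\N$ and $t\le T$,
\[
-\eps_N\le e^N(t)\le\la TG(T/n)+4n\eps_N.
\]
\end{lemma}

\noi{\bf Proof:}
Waiting customers have positive lead times, so $\xi^N(t,t)=0$.
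Thus \eqref{low} gives $\bar R^N(r)\ge\Psi(r,r)-\eps_N$ for all $r\le T$.
The lower bound follows from \eqref{dict}, since $\bar R^N$ is non-decreasing.
As $\Psi(t,t)\le\eta(t)$, \eqref{up} gives
\begin{equation}\label{rec}
e^N(t)\le e^N(\sig^N(t,t))+2\eps_N,\qquad t\le T.
\end{equation}

Put $\del=T/n$, $t_k=k\del$ and $m_k=\sup_{t\le t_k}e^N(t)$, so that $m_0=0$.
Fix $k<n$ and $t\in(t_k,t_{k+1}]$. Let $\tau$ be the last time in $(t_k,t]$ at which a customer
who was already waiting at time $t_k$ reneges, and let $\tau=t_k$ if there is no such time.
In the first case that customer has deadline $\tau$ and waits throughout $[t_k,\tau)$.
So in both cases $\sig^N(\tau,\tau)\le t_k$, and \eqref{rec} gives $e^N(\tau)\le m_k+2\eps_N$.
Everyone who reneges in $(\tau,t]$ arrived in $(t_k,t]$ and has deadline at most $t$. Hence
\[
e^N(t)-e^N(\tau)\le\bar R^N(t)-\bar R^N(\tau)\le A^N(t,t)-A^N(t_k,t)
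\le\la\del G(\del)+2\eps_N.
\]
Thus $m_{k+1}\le m_k+\la\del G(\del)+4\eps_N$. Summing over $k<n$ gives the upper bound.
\hfill $\Box$

\subsection{Proof for general $\la$ and $\mu$}\label{sec31}

\noi{\bf Proof of Theorem \ref{th1}:}
In Lemma \ref{lem4}, let $N\to\iy$ and then $n\to\iy$.
By Lemma \ref{lem1} and $G(0+)=G(0)=0$, we get $\|e^N\|_T\to0$ in probability.
That is, $\bar R^N\Ra\eta$. Next, Lemma \ref{lem3}, the inequality $\xi^N\ge0$
and \eqref{dict} give
\begin{equation}\label{main}
\sup_{t\le T,\ x\in[0,\iy]}\Big|\xi^N(t,t+x)-\big(\phi(t)-H(x,t)\big)^+\Big|
\le2\|e^N\|_T+2\eps_N,
\end{equation}
and the right side tends to zero in probability. The case $x=\iy$ shows that $\bar Q^N\Ra\phi^+$.

For finite $x$, \eqref{main} compares $\bar\calQ^N_t[0,x]$ with $\calQ_t[0,x]$.
Every subsequence has a further subsequence along which the right side of \eqref{main} tends
to zero almost surely. Along it, whenever $t_N\to t$ in $[0,T]$, the distribution functions and
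total masses of both $\bar\calQ^N_{t_N}$ and $\calQ_{t_N}$ converge to those of $\calQ_t$.
Both measures therefore converge weakly to $\calQ_t$.
Hence $\sup_{t\le T}\rho(\bar\calQ^N_t,\calQ_t)\to0$ in probability. \hfill $\Box$

\subsection{Proof of the frontier limit for the case $\la\ge\mu$}\label{sec32}

In this section the hypotheses of Theorem \ref{th2} are in force.
Write $f^N(t)=t+F^N(t)$ and $f(t)=t+F(t)$. By the definition of $\chi$,
\begin{equation}\label{below}
H(x,t)>\phi(t)\qquad\text{for } t>0,\ 0\le x<F(t).
\end{equation}
The following lemma collects the other properties of $F$ that we need.

\begin{lemma}\label{lem5}
For every $t\ge0$,
\begin{equation}\label{above}
H(F(t),t)=\phi(t)>0,\qquad\text{and}\qquad H(x,t)<\phi(t)\quad\text{for }x>F(t).
\end{equation}
Moreover, $f$ is non-decreasing and continuous.
\end{lemma}

\noi{\bf Proof:}
For $t=0$, \eqref{above} follows from the definition of $y_0$.
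Let $t>0$, and choose $r\le t$ with $\eta(t)=\psi(r)-H(0,r)$.
As $\psi$ is non-decreasing, $\phi(t)\ge H(0,r)$. This is positive, because $H(0,0)=Q(0)>0$ and
$H(0,r)>\oo G_0(r)$ for $r>0$. So $0<\phi(t)\le H(0,t)$, and $H(F(t),t)=\phi(t)$ by continuity.

By Assumption \ref{as2} and \eqref{H}, $H(\cdot,t)$ is strictly decreasing on $[0,y_{\max})$.
To finish the proof of \eqref{above} it is thus enough to check that $F(t)<y_{\max}$
when $y_{\max}<\iy$. This follows from
\[
H(y_{\max},t)=\oo G_0(y_{\max}+t)<H(0,r)\le\phi(t).
\]
The strict inequality holds for $r>0$ because $H(0,r)>\oo G_0(r)$, and for $r=0$ because
$y_{\max}+t>y^*\ge y_0$.

We turn to monotonicity. By \eqref{dict} and \eqref{above}, $\Psi(t,f(t))=\eta(t)$.
For $0<s\le t$, Lemma \ref{lem2} then gives $\Psi(s,f(t))\ge\eta(s)$.
This says that $H(f(t)-s,s)\le\phi(s)$, so $f(s)\le f(t)$.
If we had $f(t)<f(0)=y_0$, then $G_0(f(t))=0$, and $\la G<\mu$ on $[0,f(t)]$ since $y_0\le y^*$.
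This would give $\Psi(t,f(t))<0\le\eta(t)$, a contradiction. So $f$ is non-decreasing.

For fixed $x$, the strict inequalities in \eqref{below} and \eqref{above} persist under small
changes of $t$. Hence $F$ is upper semicontinuous on $\R_+$ and lower semicontinuous on $(0,\iy)$.
Lower semicontinuity at $0$ follows from the monotonicity of $f$. \hfill $\Box$

\skp

\noi{\bf Proof of Theorem \ref{th2}(a):}
By \eqref{front}, $f^N$ is non-decreasing. Since $f$ is continuous and $f^N(0)\Ra f(0)$,
it suffices to show that $f^N(t)\to f(t)$ in probability for each fixed $t\in(0,T]$.

Let $y>f(t)$. For every $s\le t$ we have $y-s>F(s)$, by the monotonicity of $f$.
So the continuous function $s\mapsto\phi(s)-H(y-s,s)$ is positive on $[0,t]$, by \eqref{above}.
By \eqref{main}, with probability tending to one, $\xi^N(s,y)>0$ for all $s\le t$.
On this event the queue is non-empty throughout $[0,t]$ and its head has deadline at most $y$.
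Hence $t<f^N(t)\le y$.

This proves the claim if $f(t)=t$. Otherwise let $t\le z<f(t)$.
By Lemma \ref{lem1}, \eqref{below} and Theorem \ref{th1}, in probability,
\[
A^N(t,\iy)-A^N(t,z)-\bar Q^N(t)\longrightarrow H(z-t,t)-\phi(t)>0.
\]
So, with probability tending to one, some customer with deadline above $z$ has arrived by time $t$
and is no longer waiting. It cannot have reneged, as $z\ge t$, so it was admitted at some time
$s\le t$. On the event of the previous paragraph the queue is non-empty at time $s$,
and by (P) its head has deadline above $z$. Hence $f^N(t)>z$. \hfill $\Box$

\skp

\noi{\bf Proof of Theorem \ref{th2}(b):}
The measure $B\mapsto\calQ_0(B+t)+\la\int_0^t\nu(B+t-s)\,ds$ gives mass $H(x,t)$ to $(x,\iy)$.
It has no atoms, since $\calQ_0$ has none and $\nu$ has at most countably many.
Its restriction to $[F(t),\iy)$ therefore has distribution function
$\big(H(F(t),t)-H(x,t)\big)^+$. By \eqref{above}, this is the function in \eqref{Q}.
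\hfill $\Box$

\end{document}
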